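# How many values does a discrete disorder need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many values a discrete random field must take to reproduce uniform disorder in the Heisenberg chain. The answer depends strongly on where the values lie. We displace each point of a regular grid at random, once and for all. For a chain of $L$ spins, $O(L^2)$ such values reproduce the level statistics at all energies and all disorder strengths simultaneously. No discrete distribution can do this with $o(L^2)$ values, and equally spaced distributions need exponentially many, however they are rescaled. In the infinite chain at strong disorder $W/J$, local dynamics up to any fixed power of $W/J$ in time requires $\Theta(\ln(W/J))$ values, against at least of order $W/J$ for equal spacing. For arbitrarily long times $T$, the number needed grows at most as a power of $T$ whose exponent vanishes at strong disorder. All results are analytical.

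## I. Introduction

Whether Anderson localization [1] survives interactions has been studied intensely since the work of Basko, Aleiner and Altshuler [2]. Much of the evidence for many-body localization (MBL) comes from the spectra of short disordered spin chains [3,4]. The mathematical results on strongly disordered chains that are closest to this setting assume a continuous distribution of the disorder [5–7]. Discrete distributions require separate arguments even without interactions [8].

Discrete disorder has a practical advantage. If the field takes $N$ values, it can be stored in an $N$-level ancilla at each site. A single translation-invariant evolution then gives the exact disorder average [9], and infinite chains become accessible [10,11]. The cost grows with $N$, so one wants to know how small $N$ can be.

Janarek, Delande and Zakrzewski [12] addressed this question by exact diagonalization of 16 spins with $N=2,\dots,5$ equally spaced values. For $N\ge3$ they found that the mean gap ratio nearly coincides with that of uniform disorder at equal standard deviation. The dependence on the number of equally spaced levels was examined numerically again in Ref. [13]. Other approaches encode a continuous distribution through orthogonal polynomials [14] or a compressed tensor-network layer [15]. For polynomial quadrature, the time up to which accuracy is guaranteed grows only linearly with the number of nodes [16]. We know of no earlier theorem giving the number of values needed for many-body level statistics, or a sublinear bound in time for this chain.

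We consider the model of Ref. [12],

$$
H=J\sum_i \vec S_i\cdot\vec S_{i+1}+\sum_i w_iS_i^z,\qquad w_i=Wu_i, \tag{1}
$$

with spins $1/2$, $J>0$ and independent, identically distributed fields. The average for $u_i$ uniform on $[-1,1]$ is written $\langle\cdot\rangle_{\rm u}$.

Our discrete distribution is a *jittered grid*. Divide $[-1,1]$ into $N$ equal cells and draw one point $v_j$ uniformly from each cell, independently. These points are then frozen and used at every site, with $u_i=v_j$ having probability $1/N$. The resulting disorder average is $\langle\cdot\rangle_N$. The expectation over the initial draw of the grid is $\mathbb E$. If the expected error is at most $\eta$, then some grid has error at most $\eta$, and at least half of all grids have error at most $2\eta$.

The table summarizes the results at a fixed small accuracy. Here $D=\binom{L}{L/2}$, $q\ge0$ is fixed, and $W/J$ is large in the second row.

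| Quantity | Jittered grid suffices with | Any distribution needs | Equal spacing needs |
|---|---|---|---|
| Level statistics, all $W$ | $O(L^2)$ | $>L(L-1)/2$ | $>D/L$ |
| Local dynamics up to $JT=(W/J)^q$ | $O(\ln(W/J))$ | $\gtrsim\ln(W/J)$ | $\gtrsim W/J$ |

## II. Level spacing analysis

Let $L$ be even, with open or periodic boundary conditions. Let $E_1\le\dots\le E_D$ be the levels at zero magnetization and $\delta_n=E_{n+1}-E_n$. The gap ratio [3] and the normalized energy [4] are

$$
r_n=\frac{\min(\delta_n,\delta_{n-1})}{\max(\delta_n,\delta_{n-1})},\qquad \varepsilon_n=\frac{E_n-E_1}{E_D-E_1}.
$$

Typical spacings are exponentially small in $L$. Rounding the fields to a grid therefore preserves the $r_n$ of a given sample only if the grid is exponentially fine. We compare the averages directly instead.

### A. Averages over a jittered grid

The following estimate combines stratified sampling with Hoeffding's decomposition of $U$-statistics into independent blocks [17]. Its use together with symmetrization follows Ref. [18].

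**Lemma 1.** Let $N\ge\ell$ and $k=\lfloor N/\ell\rfloor$. Let $F_\theta(u_1,\dots,u_\ell)$ be a family of Hermitian $d\times d$ matrix functions with $\|F_\theta\|\le1$. Suppose that, for any $k$ points $u^{(1)},\dots,u^{(k)}\in[-1,1]^\ell$, the list $(F_\theta(u^{(i)}))_{i\le k}$ takes at most $B$ different values as $\theta$ varies. Then

$$
\mathbb E\sup_\theta\big\|\langle F_\theta\rangle_N-\langle F_\theta\rangle_{\rm u}\big\|\le\frac{\ell^2}{N}+4\sqrt{\frac{\ell\ln(2dB)}{N}} . \tag{2}
$$

In our applications the suprema are taken over Borel families with real parameters, so they are universally measurable.

*Proof.* For $\mathbf j\in\{1,\dots,N\}^\ell$, put $F_{\mathbf j}=F_\theta(v_{j_1},\dots,v_{j_\ell})$. Let $\bar F_{\mathbf j}$ be the mean of $F_\theta$ over the corresponding product of cells. Then

$$
\langle F_\theta\rangle_N-\langle F_\theta\rangle_{\rm u}=N^{-\ell}\sum_{\mathbf j}(F_{\mathbf j}-\bar F_{\mathbf j}). \tag{3}
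$$

A fraction at most $\ell^2/2N$ of the tuples contain a repeated index. They contribute at most $\ell^2/N$ in norm. Every other tuple satisfies $\mathbb EF_{\mathbf j}=\bar F_{\mathbf j}$.

Given a permutation $\pi$ of $\{1,\dots,N\}$, cut its first $k\ell$ entries into consecutive blocks $\mathbf j(1),\dots,\mathbf j(k)$. The mean of $F_{\mathbf j}-\bar F_{\mathbf j}$ over the tuples without repetition equals the mean over $\pi$ of

$$
Y_\pi=\frac1k\sum_{i=1}^k\big(F_{\mathbf j(i)}-\bar F_{\mathbf j(i)}\big).
$$

By the triangle inequality it suffices to bound $\mathbb E\sup_\theta\|Y_\pi\|$ for fixed $\pi$. The $k$ terms are then independent and centered. Subtracting an independent copy and inserting independent random signs $\epsilon_i$ gives

$$
\mathbb E\sup_\theta\|Y_\pi\|\le\frac2k\,\mathbb E\sup_\theta\Big\|\sum_i\epsilon_iF_{\mathbf j(i)}\Big\|.
$$

For a fixed grid, at most $B$ values of $\theta$ matter. The supremum is the norm of their direct sum, which has dimension at most $dB$. For fixed Hermitian matrices $X_1,\dots,X_k$ of dimension $d'$ and norm at most one, the average over signs of $\|\sum_i\epsilon_iX_i\|$ is at most $\sqrt{2k\ln(2d')}$ (Theorem 4.1.1 of Ref. [19]). Since $k\ge N/2\ell$, Eq. (2) follows. ∎

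### B. Agreement at all disorder strengths

Call a *test* the sign ($+$, $0$ or $-$) of

$$
c_0W+c_1E_{n_1}+c_2E_{n_2}+c_3E_{n_3}. \tag{4}
$$

Fix at most $M$ real coefficient vectors $(c_0,\dots,c_3)$. A *spectral statistic* is any function with values in $[0,1]$ of the outcomes of these tests, for all choices of $n_1,n_2,n_3$.

**Theorem 1.** For $N\ge L$ and any family of at most $M$ such statistics $G$,

$$
\mathbb E\,\sup_{W>0}\max_G\big|\langle G\rangle_N-\langle G\rangle_{\rm u}\big|\le\frac{L^2}{N}+4\sqrt{\frac{L\,[3L+\ln(6M^2N)]}{N}} . \tag{5}
$$

In particular, $N\ge C\eta^{-2}L[L+\ln(M/\eta)]$ gives accuracy $\eta\in(0,1)$, with an absolute constant $C$.

*Proof.* Fix $u\in[-1,1]^L$ and one coefficient vector. The $D^3$ numbers (4) are continuous in $W$. They are the eigenvalues of

$$
\mathcal K(W)=c_0W+c_1H\otimes1\otimes1+c_2\,1\otimes H\otimes1+c_3\,1\otimes1\otimes H,
$$

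whose entries are affine in $W$. Write $\det(z-\mathcal K)=\sum_jp_j(W)z^j$. Each $p_j$ is a polynomial of degree at most $D^3$. Let $p_{j_0}$ be the first one that is not identically zero.

Away from the roots of $p_{j_0}$, exactly $j_0$ of the numbers (4) vanish. A nonzero number stays nonzero under a small change of $W$, and the count of nonzero numbers is fixed. Hence the set of vanishing numbers is locally constant. Every test therefore has a constant outcome between consecutive roots of $p_{j_0}$.

For $k$ field configurations and $M$ coefficient vectors there are at most $kMD^3$ roots. They divide the $W$ axis into at most $2kMD^3+1$ points and intervals, on each of which all outcomes are constant. Lemma 1 applies with $\theta=(W,G)$, $\ell=L$, $d=1$ and $B\le3NM^2D^3$. Using $D\le2^L$ gives Eq. (5). ∎

This covers the diagrams of the mean gap ratio in the $(\varepsilon,W)$ plane studied in Ref. [12]. Whether $\varepsilon_n$ lies in a given window is decided by two tests. For $0\le x<1$, the condition $r_n>x$ is equivalent to

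$$
\delta_n-x\delta_{n-1}>0\quad\text{and}\quad\delta_{n-1}-x\delta_n>0,
$$

which are two further tests. The fraction of levels in a window with $r_n>x$ is thus a spectral statistic. We assign the value zero to empty windows and undefined ratios. Integrating this fraction over $x$ gives the mean gap ratio in the window, and the integration preserves Eq. (5).

With 100 windows one may take $M=202$. A single grid of $O(L^2)$ values therefore reproduces the entire diagram to any fixed accuracy. No assumption about localization is involved.

### C. The cost of equal spacing

We now show that the order $L^2$ is optimal and that the jitter is essential. Let $P$ be the fraction of the $D-1$ spacings that are at most

$$
\delta_*=\frac{W}{20D}.
$$

This is a spectral statistic with $M=1$. Let $\nu$ be any distribution of the fields $w_i$ supported on at most $N$ real values, with arbitrary weights. It may depend on $W$ and $L$.

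**Theorem 2.** Let $W\ge30JLD$. Then $\langle P\rangle_\nu-\langle P\rangle_{\rm u}>1/10$ in each of the following cases:

1. $N\le L(L-1)/2$;
2. the $N$ values are equally spaced and $N\le D/L$.

*Proof.* The exchange term has norm at most $3JL/4$. By Weyl's inequality, each spacing differs from its value at $J=0$ by at most $3JL/2\le\delta_*$. At $J=0$ the levels are $\sum_iw_is_i$, with $s_i=\pm1/2$ and $\sum_is_i=0$.

Consider uniform disorder first. The $J=0$ energies of two distinct configurations differ by $\pm w_i$ plus terms independent of $w_i$, for some site $i$. They lie within $2\delta_*$ of each other with probability at most $2\delta_*/W=1/(10D)$. Summing over the $D(D-1)/2$ pairs gives $\langle P\rangle_{\rm u}\le1/20$.

In case 1, Maclaurin's inequality shows that the probability of $L$ distinct fields is largest for equal weights. It is therefore at most $e^{-L(L-1)/2N}\le e^{-1}$. If $w_i=w_j$, exchanging opposite spins at these two sites produces

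$$
\binom{L-2}{L/2-1}=\frac{DL}{4(L-1)}>\frac D4
$$

disjoint degenerate pairs at $J=0$. At least that many spacings vanish at $J=0$, so $P\ge1/4$. Thus $\langle P\rangle_\nu\ge(1-e^{-1})/4>0.15$.

In case 2, write $w_i=w+j_i\delta$ with $j_i\in\{0,\dots,N-1\}$. Up to a constant, a $J=0$ level equals $\delta$ times the sum of $j_i$ over the $L/2$ up spins. At most $L(N-1)/2\le(D-1)/2$ spacings are then nonzero, so $P\ge1/2$ in every sample. ∎

### D. Variance renormalization

Theorem 2 allows any spacing and any offset. Rescaling by the standard deviation therefore cannot make a subexponential number of equally spaced values reproduce the level statistics uniformly in $W$.

For the jittered grid, the collapse at equal standard deviation proposed in Ref. [12] does hold. Replacing a uniform variable by the grid point in its cell moves it by at most $2/N$. The standard deviation $\sigma$ of the grid therefore satisfies $|\sqrt3\,\sigma-1|\le4/N$.

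The uniform distribution with the same standard deviation has half-width $\rho W$, where $\rho=\sqrt3\,\sigma$. The total variation distance between the uniform laws on $[-W,W]^L$ and $[-\rho W,\rho W]^L$ is

$$
1-\min(\rho,1/\rho)^L\le4L/N .
$$

Consequently, comparing the gap ratio diagrams at equal standard deviation adds at most $4L/N$ to the bound (5).

## III. Time evolution of local observables

We begin with the final imbalance $\bar I$ of a finite chain. It is the infinite-time average of $\hat I=\frac2L\sum_i(-1)^{i+1}S_i^z$ after starting from the Néel state $\varrho$.

Let $\mathcal L=[H,\cdot\,]$, acting on the $D^2$-dimensional space of operators. Then

$$
\bar I=\lim_{z\to0}z\,{\rm Tr}\big[\varrho\,(z-\mathcal L)^{-1}\hat I\big].
$$

Let $p(W)$ be the lowest coefficient of $\det(z-\mathcal L)$ that is not identically zero. By Cramer's rule, $\bar I=g(W)/p(W)$ away from the roots of $p$, where $g$ and $p$ are polynomials of degree at most $D^2$. For fixed $x$, the sign of $\bar I-x$ is therefore constant between at most $2D^2\le D^3$ exceptional values of $W$.

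The counting in Theorem 1 now applies to the indicator of $\bar I>x$. Integrating over $x\in[-1,1]$ bounds $\mathbb E\sup_W|\langle\bar I\rangle_N-\langle\bar I\rangle_{\rm u}|$ by twice the right side of Eq. (5), with $M=1$.

We turn to the infinite chain. Let $O$ be a Hermitian operator of norm at most one on $s$ consecutive sites, and define

$$
\Delta(T)=\sup_{0\le t\le T}\big\|\langle O(t)\rangle_N-\langle O(t)\rangle_{\rm u}\big\| . \tag{6}
$$

The brackets average only over the disorder. Since the norm is the operator norm, $\Delta(T)$ bounds the error for all disorder-independent initial states at once, including entangled ones. It is the same for every translate of $O$, so it also controls the imbalance.

We repeatedly use Duhamel's inequality. Removing a term $V$ from the Hamiltonian changes an evolved operator by at most the time integral of $\|[V,O'(\tau)]\|$, where $O'$ evolves without $V$.

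Let $\Lambda$ be an interval of $\ell$ sites containing the support of $O$. Let $O_\Lambda(t)$ be the evolution in the isolated interval, and let $V_\partial$ be the two bonds joining it to the rest of the chain. Define the leakage

$$
\lambda=\min\Big\{2,\int_0^T\big\|[V_\partial,O_\Lambda(\tau)]\big\|\,d\tau\Big\}.
$$

It depends only on the fields inside $\Lambda$. Moreover $\|O(t)-O_\Lambda(t)\|\le\lambda$ for $0\le t\le T$, whatever the fields outside.

**Theorem 3.** Let $0<\eta<1$ and $\Omega=s(W+3J)$. If $\langle\lambda\rangle_{\rm u}\le\eta$ and

$$
N\ge\eta^{-2}\,\ell\,\big[\ell+\ln(2+2\Omega T/\eta)\big], \tag{7}
$$

then $\mathbb E\,\Delta(T)\le10\eta$.

*Proof.* Apply Eq. (3) to $\lambda$ and take the expectation. Only tuples with a repeated index survive, so $\mathbb E\langle\lambda\rangle_N\le\eta+\ell^2/N\le\eta+\eta^2$. Replacing $O(t)$ by $O_\Lambda(t)$ in both averages thus costs at most $2\eta+\eta^2$ in expectation.

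Next, $\|dO_\Lambda/dt\|\le sW+\frac32(s+1)J\le\Omega$. Restricting $t$ to multiples of $\eta/\Omega$ costs at most $2\eta$. For these times, Lemma 1 applies with $d=2^\ell$ and $B\le1+\Omega T/\eta$. By Eq. (7), it gives at most $\eta^2+4\eta$. The sum is $8\eta+2\eta^2\le10\eta$. ∎

The hypothesis concerns only the uniformly disordered chain. For any $W$, the Lieb–Robinson bound has a velocity of order $J$ that is independent of the on-site fields [20]. It gives $\ell=O(1+JT)$ at fixed $s$ and $\eta$. Strong disorder permits a much smaller interval.

*Analytic estimate at large disorder.*

**Theorem 4.** There are absolute constants $W_0,\kappa>0$ with the following property. For every $s$ and $\eta\in(0,1)$ there is a constant $C(s,\eta)$ such that, for all $W\ge W_0J$ and all $T\ge1/W$, the condition

$$
N\ge C(s,\eta)\,(WT)^{\alpha}\Big[1+\frac{\ln(WT)}{\ln(W/J)}\Big]\ln(2WT),\qquad\alpha=6\Big(\frac{3J}{W}\Big)^{\kappa}, \tag{8}
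$$

implies $\mathbb E\,\Delta(T)\le\eta$.

There are three regimes:

- For $JT\le(W/J)^q$ with $q$ fixed, $N=O(\ln(W/J))$ suffices.
- As long as $\ln(WT)\le(W/J)^\kappa$, $N=O(\ln^2(2WT))$ suffices.
- At all later times the growth is at most $(WT)^\alpha$ up to logarithms, and $\alpha\to0$ as $W/J\to\infty$.

The proof uses insulating stretches as barriers, an idea familiar from Refs. [6,21,22]. Their existence is supplied by the following case of Theorem 1 of De Roeck, Giacomin, Huveneers and Prośniak [6].

> There are constants $\gamma_0,c,c'>0$ such that the following holds for $\gamma<\gamma_0$ and every $n$. On an open chain of $n$ spins let $K=\sum_i\vartheta_i\sigma_i^z+(\gamma/2)^2\sum_iA_{i,i+1}$, where the $\vartheta_i$ are independent and uniform on $[0,1]$, and the $A_{i,i+1}$ are fixed Hermitian two-site operators of norm at most one. With probability at least $\exp(-\gamma^{c'}n)$, there is a unitary $U$ such that $U^\dagger KU$ is diagonal in the $\sigma^z$ basis and has this property: for any operator $Q$ supported on an interval, both $UQU^\dagger$ and $U^\dagger QU$ can be written as $\sum_{j\ge0}Q_j$, with $Q_j$ supported within distance $j$ of that interval and $\|Q_j\|\le\gamma^{cj}\|Q\|$.

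*Proof of Theorem 4.* The Hamiltonian of an isolated stretch of $n$ sites is $h=W(K-S^z_{\rm tot})$, with

$$
\vartheta_i=\frac{1+u_i}2,\qquad A_{i,i+1}=\tfrac43\,\vec S_i\cdot\vec S_{i+1},\qquad\gamma=\sqrt{3J/W}.
$$

Choose $W_0$ so large that $\gamma<\min(\gamma_0,1)$ and $\gamma^{c/2}\le1/1260$. Truncating the sums above at $j=m$ then costs at most $\gamma^{cm}\|Q\|$.

*Step 1: barriers occur.* Take $n=4m+3$ with $m\ge1$. We claim that, with probability at least $p=\exp(-\gamma^{c'}n)$,

$$
\big\|[S_1^a,e^{ih\tau}S_n^be^{-ih\tau}]\big\|\le\zeta\equiv6nWT\gamma^{cm} \tag{9}
$$

for all spin components $a,b$ and all $|\tau|\le T$. We call such a stretch a barrier.

Work on the event of the quoted theorem. The operator $K$ is a sum of $n$ terms $K_i$, each of norm at most 2 and acting on at most two adjacent sites. The matrix $K_{\rm d}=U^\dagger KU$ is the sum of the diagonal parts of the $U^\dagger K_iU$. Truncate each of these at distance $m$ and keep its real diagonal part. This gives an operator $K_{\rm d}'$ with

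$$
\|K_{\rm d}-K_{\rm d}'\|\le2n\gamma^{cm}.
$$

It consists of commuting terms on at most $2m+2$ consecutive sites. Its evolution therefore enlarges a support by at most $2m+1$ sites on each side.

The operator $S^z_{\rm tot}$ commutes with $K$ and only rotates $S_n^b$ into another operator of norm $1/2$ on site $n$. We then conjugate in three stages:

1. Conjugate by $U^\dagger$ and truncate at distance $m$. The error is at most $\gamma^{cm}/2$, and the result has norm at most one.
2. Evolve with $WK_{\rm d}'$ in place of $WK_{\rm d}$. The error is at most $4nWT\gamma^{cm}$.
3. Conjugate by $U$ and truncate again. The error is at most $\gamma^{cm}$.

The final operator is supported within distance $4m+1$ of site $n$, so it commutes with $S_1^a$. The errors add up to at most $\zeta$, which proves Eq. (9).

*Step 2: a barrier blocks the leakage.* Suppose a barrier lies strictly between the support of $O$ and the right endpoint of $\Lambda$. Let $V_{\rm l}$ and $V_{\rm r}$ be the bonds attached to its two ends. A prime denotes evolution in $\Lambda$ without $V_{\rm r}$, and a double prime evolution without both bonds.

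Let $Q$ be a spin component on the last site of the barrier. Then $Q''(\tau)$ is supported on the barrier and commutes with $O$. Equation (9) gives $\|[V_{\rm l},Q''(\tau)]\|\le\frac32J\zeta$. Duhamel's inequality yields $\|Q'(\tau)-Q''(\tau)\|\le\frac32JT\zeta$, and hence

$$
\|[Q,O'(\tau)]\|=\|[Q'(-\tau),O]\|\le3JT\zeta .
$$

The operator $O'(\tau)$ acts trivially to the right of the barrier. Thus $\|[V_{\rm r},O'(\tau)]\|\le\frac92J^2T\zeta$, and a second application of Duhamel's inequality gives

$$
\|O_\Lambda(t)-O'(t)\|\le5(JT)^2\zeta .
$$

This also bounds the commutator of $O_\Lambda(t)$ with each spin component at the right endpoint of $\Lambda$. Condition (9) is symmetric between the two ends of a stretch, so the same argument works on the left. With a barrier on each side,

$$
\lambda\le15(JT)^3\zeta\le90\,n\,(WT)^4\gamma^{cm}. \tag{10}
$$

*Step 3: choice of the interval.* Put $X=WT/\eta>1$ and

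$$
m=\Big\lceil\frac{8\ln X}{c\ln(1/\gamma)}\Big\rceil .
$$

Then $\gamma^{cm/2}\le X^{-4}$. Also $180n\le1260^m\le\gamma^{-cm/2}$. Together these show that the right side of Eq. (10) is at most $\eta/2$.

On each side of $O$, let $\Lambda$ contain $R=\lceil p^{-1}\ln(8/\eta)\rceil$ disjoint stretches of length $n$, followed by one more site. The stretches are independent. The probability that one of the two sides has no barrier is at most $2e^{-pR}\le\eta/4$. Since $\lambda\le2$, we obtain $\langle\lambda\rangle_{\rm u}\le\eta$.

Finally,

$$
n\le7+\frac{32\ln X}{c\ln(1/\gamma)}\le7+3\ln X,\qquad p^{-1}\le e^7X^{3\gamma^{c'}} .
$$

With $\kappa=c'/2$, the length $\ell=s+2nR+2$ therefore satisfies

$$
\ell\le C'(s,\eta)\,(WT)^{\alpha/2}\Big[1+\frac{\ln(WT)}{\ln(W/J)}\Big].
$$

Inserting this in Eq. (7) and replacing $\eta$ by $\eta/10$ proves the theorem. ∎

*Revivals and the optimal number of values.* The logarithm in the first regime cannot be removed. Define $\Delta_\nu(T)$ by Eq. (6), with an arbitrary $N$-valued field distribution $\nu$ in place of the jittered grid.

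**Theorem 5.** Let $O=2S_0^x$ and $T\ge1/(48J)$. Then $\Delta_\nu(T)\ge1/4$ in each of the following cases:

1. $6^N\le W/(384J)$;
2. the $N$ values are equally spaced and $144N\le W/(384J)$.

*Proof.* Start with all spins along $+x$. Removing the two bonds at site 0 changes $O(t)$ by at most $3Jt$. In each sample, the expectation of $O(t)$ is thus within $3Jt$ of $\cos w_0t$. For uniform disorder, $|\langle\cos w_0t\rangle_{\rm u}|\le1/8$ whenever $t\ge t_0=8/W$.

We use Dirichlet's approximation theorem. Given real numbers $\beta_i$ and positive integers $q_i$, there is an integer $1\le k\le\prod_iq_i$ such that every $k\beta_i$ is within $1/q_i$ of an integer.

In case 1, apply it to the $N$ field values multiplied by $t_0/2\pi$, with all $q_i=6$. In case 2, the values are $w+j\delta$ with $0\le j<N$. Apply it to $wt_0/2\pi$ and $\delta t_0/2\pi$, with $q_1=12$ and $q_2=12N$.

In both cases we obtain a time $t=kt_0\le1/(48J)$ at which every phase $w_0t$ is within $\pi/3$ of a multiple of $2\pi$. Hence $\langle\cos w_0t\rangle_\nu\ge1/2$, and

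$$
\Delta_\nu(T)\ge\tfrac12-\tfrac18-6Jt\ge\tfrac14 .\qquad∎
$$

Fix $q$ and an accuracy below $1/4$. For $1\le JT\le(W/J)^q$ and large $W/J$, Theorems 4 and 5 show that the optimal number of values is $\Theta(\ln(W/J))$. Equal spacing requires exponentially more.

## IV. Conclusions

We have turned the numerical agreement between discrete and uniform disorder reported in Ref. [12] into theorems with matching upper and lower bounds. For level statistics, uniformly in the disorder strength, the required number of values is of order $L^2$. For local dynamics at strong disorder it is of order $\ln(W/J)$ on all polynomial time scales. Both orders are attained by a jittered grid, and both are missed exponentially by a regular one. For quantum averaging, this means that the eigenvalues of the ancilla operator should be chosen irregularly. The change leaves the ancilla dimension, the range of the couplings and translation invariance untouched.

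The results have limits. The constants are not optimized, and the upper bounds say nothing about $N\le5$ at $L=16$. The lower bounds use the spacing distribution and a transverse spin component at very strong disorder. They do not contradict the approximate collapse of the gap ratio seen at moderate disorder. Theorem 4 relies on Ref. [6] and inherits its large threshold $W_0$; the other theorems do not use it. Finally, our bound on $N$ still grows with $T$. Whether a fixed finite set of field values produces MBL at all times is not decided here.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[3] V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).

[4] D. J. Luitz, N. Laflorencie and F. Alet, Phys. Rev. B **91**, 081103 (2015).

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

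[6] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, *Absence of normal heat conduction in strongly disordered interacting quantum chains*, arXiv:2408.04338.

[7] D. S. Borgnia *et al.*, *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

[8] J. Z. Imbrie, *Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder*, arXiv:1705.01916.

[9] B. Paredes, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **95**, 140501 (2005).

[10] F. Andraschko, T. Enss and J. Sirker, Phys. Rev. Lett. **113**, 217201 (2014).

[11] T. Enss, F. Andraschko and J. Sirker, *Many-body localization in infinite chains*, arXiv:1608.05733.

[12] J. Janarek, D. Delande and J. Zakrzewski, *Discrete disorder models for many-body localization*, arXiv:1712.03776.

[13] Y. Tian, J. Jeyaretnam, T. Bhore, Z. Papić and J. C. Halimeh, arXiv:2607.26156.

[14] H. Ó. Gestsson, C. Nation and A. Olaya-Castro, arXiv:2406.17865.

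[15] H. Zhu, D.-Z. Wang, S.-J. Ran and G.-F. Zhang, arXiv:2508.16286.

[16] I. de Vega, U. Schollwöck and F. A. Wolf, arXiv:1507.07468.

[17] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[18] S. Clémençon, G. Lugosi and N. Vayatis, Ann. Stat. **36**, 844 (2008).

[19] J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015).

[20] B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286**, 1073 (2009).

[21] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller and E. Demler, Phys. Rev. Lett. **114**, 160401 (2015).

[22] B. Nachtergaele and J. Reschke, *Slow propagation in some disordered quantum spin chains*, arXiv:1906.10167.
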